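\documentclass[12pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,array,tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator{\psl}{PSL}
\DeclareMathOperator{\slg}{SL}
\DeclareMathOperator{\gl}{GL}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{exm}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\title[Counting Involutions and Minimal Covolume]
{Counting Involutions and Lattices of Minimal Covolume in $\slg_2$ over Dyadic Local Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

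\begin{document}

\begin{abstract}
We give a short proof of Du's formula for the minimal covolume of a cocompact lattice in $\mathrm{SL}_2(K)$, where $K$ is a finite extension of $\mathbb{Q}_2$. Passing to $\mathrm{PSL}_2(K)$, we count the edges of the Bruhat--Tits tree fixed by involutions of the lattice, and correct for those fixed by Klein four-groups. The resulting inequality replaces the enumeration of graphs of groups. Three amalgam constructions and eight $S$-arithmetic groups attain the minima.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

How small can the covolume of a lattice in a given group be? Siegel \cite{Siegel} answered this question for $\slg(2,\mathbb{R})$, and Gehring--Martin \cite{GM} and Marshall--Martin \cite{MM} answered it for $\slg(2,\mathbb{C})$. Over non-archimedean fields, Lubotzky \cite{Lub} treated $\slg(2,K)$ for $K=\F_q((t))$ and $K=\Q_p$, and Lubotzky--Weigel \cite{LW} treated all finite extensions of $\Q_p$ with $p$ odd.

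The extensions of $\Q_2$ were settled recently by Du \cite{Du}. That proof computes the fixed subtrees of all cyclic and dicyclic $2$-subgroups, and decides which larger finite groups can fix each of their boundary vertices. It then builds the possible quotient graphs of groups vertex by vertex, first for lattices without elements of order $8$ and then for the others. Our purpose is to prove the same theorem without these steps.

\begin{mainthm}[{\cite[Theorem 1]{Du}}]\label{thm:main}
Let $K/\Q_2$ be a finite extension with residue field $\F_q$, and let $\mu$ be the Haar measure on $G=\slg(2,K)$ that gives $\slg(2,\cO_K)$ volume $1$. Write $\xi_n$ for a primitive $n$-th root of unity and $z_n=\xi_n+\xi_n^{-1}$. The least covolume of a cocompact lattice in $G$ is
\[
\lambda(K)=\begin{cases}
1/120, & K=\Q_2(\xi_3)\text{ or }\Q_2(\xi_{15}),\\
1/48, & K=\Q_2(z_8),\\
7/240, & K=\Q_2(\xi_3,z_8),\\
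1/24, & K=\Q_2(z_{12})\text{ or }\Q_2(\xi_3,z_{20}),\\
5/96, & K=\Q_2(z_{16}),\\
1/16, & K=\Q_2(z_8,z_{12}),\\
1/8, & K=\Q_2(\sqrt6),\ \Q_2(\sqrt{10})\text{ or }\Q_2(\sqrt{14}),\\
1/(4(q+1)), & K=\Q_2(\xi_{q-1}),\ q\neq4,16,\\
1/(2(q+1)), & \text{otherwise.}
\end{cases}
\]
\end{mainthm}

The last line includes $\Q_2(\xi_4)$, $\Q_2(\xi_8)$ and $\Q_2(\xi_{12})$, which Du lists separately with the same values $1/6$, $1/6$ and $1/10$. We do not revisit the classification of the minimizing graphs of groups in \cite[Corollary 1.1]{Du}.

The idea is to count edges. Let $\Gamma<G$ be a cocompact lattice with image $\Lambda$ in $\psl(2,K)$. Every edge stabilizer of even order in $\Lambda$ satisfies
\[
\#\{\text{involutions}\}-2\cdot\#\{\text{Klein four-subgroups}\}=1.
\]
We sum this over the edges of the quotient graph and regroup the sum by conjugacy classes of involutions. When $\sqrt{-1}\notin K$, the result is
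\begin{equation}\label{eq:intro}
2(q+1)\,\mu(\Gamma\backslash G)\ \geq\ \min\Bigl\{1,\ \frac{b(\delta)}{w}-\frac{b(e)}{6}\Bigr\},
\end{equation}
and there is a similar bound when $\sqrt{-1}\in K$. Here $e$ is the ramification index of $K$, $w$ is the number of roots of unity of norm $1$ in $K(\sqrt{-1})$, $b(d)$ is the number of edges in a ball of diameter $d$, and $\delta$ is the diameter of a ball fixed by an involution. The right side does not depend on $\Gamma$, and it gives the exact minimum for all nine ramified fields named in Theorem \ref{thm:main}. Only the unramified fields and three pairs $(e,q)$ need a further short argument.

Inclusion--exclusion over elementary abelian subgroups goes back to Brown \cite{Brown} and Quillen \cite{Quillen}. The identity above is a small instance of Quillen's observation that a finite group with a nontrivial normal $p$-subgroup has a contractible poset of nontrivial $p$-subgroups. The fixed subtrees that we use are described precisely in \cite{LW,Du} and, as branches of orders, by Arenas-Carmona with Saavedra \cite{AS} and Bravo \cite{AB}. We need only one-sided estimates for them, which we prove directly. On the side of constructions, we observe that eight of the exceptional minima are covolumes of $S$-arithmetic groups, so that Eichler's mass formula supplies them at once.

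Section \ref{sec:prelim} collects standard facts and describes the centralizer of an involution. Section \ref{sec:fixed} estimates the fixed subtrees, and Section \ref{sec:edge} proves the counting inequality. The lattices are constructed in Section \ref{sec:construction}, and Section \ref{sec:proof} evaluates the inequality to finish the proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and Basic Facts}
Let $\cO$ be the ring of integers of $K$, $\pi$ a uniformizer, $v$ the valuation with $v(\pi)=1$, and $e=v(2)$. The Bruhat--Tits tree $T$ is the $(q+1)$-regular tree whose vertices are the homothety classes of $\cO$-lattices in $K^2$. We write $\cE(X)$ for the set of unoriented edges of a subtree $X$, and $T_H$ for the subtree fixed by a group or element $H$. A \emph{four-group} is a group isomorphic to $C_2\times C_2$. The dihedral group of order $2n$ is $D_{2n}$, and four-groups count as dihedral.

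A finite subgroup of $\psl(2,K)$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$, as over any field of characteristic zero. The following facts come from the lattice description of $T$ \cite[Chapter II, \S1]{Trees}.
\begin{itemize}
\item[(T1)] The group $G$ preserves the two-coloring of the vertices and is transitive on edges. Each finite subgroup fixes a vertex.
\item[(T2)] A vertex stabilizer is $\gl(2,K)$-conjugate to $\slg(2,\cO)$. It acts on the edges at that vertex as $\slg(2,\F_q)$ acts on $\mathbf{P}^1(\F_q)$, with pro-$2$ kernel. An edge stabilizer has a normal pro-$2$ subgroup with quotient $\F_q^\times$.
\item[(T3)] An element of odd order $n>1$ fixing a vertex $x$ reduces to a semisimple element of order $n$ in $\slg(2,\F_q)$. Hence it fixes at most two edges at $x$, its nontrivial powers fix the same ones, and it fixes none unless $n\mid q-1$.
\item[(T4)] If $H\leq G$ fixes a path of length $d\geq1$, then in some basis $H$ is integral and upper triangular modulo $\pi^d$. The upper left entry gives a homomorphism $\chi\colon H\to(\cO/\pi^d)^\times$, which sends $-I$ to $-1$ when $-I\in H$.
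\end{itemize}

If a group $H$ acts on a set $X$ with finite stabilizers, its \emph{mass} is
\[
[H\backslash X]=\sum_{x\in H\backslash X}\frac1{|H_x|}.
\]
This equals $|X|/|H|$ when $H$ is finite. For an equivariant map $X\to Y$ with fibers $X_y$, sorting the orbits by their images gives
\begin{equation}\label{eq:fiber}
[H\backslash X]=\sum_{y\in H\backslash Y}[H_y\backslash X_y].
\end{equation}

Adjoining $-I$ to a lattice does not increase its covolume. We therefore consider only cocompact lattices $\Gamma<G$ containing $-I$, and put
\[
\Lambda=\Gamma/\{\pm I\},\qquad m(\Lambda)=[\Lambda\backslash\cE(T)].
\]
An edge stabilizer in $G$ has measure $1/(q+1)$, so
\begin{equation}\label{eq:covol}
\mu(\Gamma\backslash G)=\frac{m(\Lambda)}{2(q+1)}.
\end{equation}
Thus the last line of Theorem \ref{thm:main} corresponds to $m(\Lambda)=1$. Applying \eqref{eq:fiber} to the map from an edge to its endpoint of a given color, we also get
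\begin{equation}\label{eq:vertex}
m(\Lambda)\geq\frac{q+1}{|\Lambda_x|}\quad\text{for every vertex }x.
\end{equation}

\subsection{Involutions and Their Centralizers}
Put $L=K[X]/(X^2+1)$. We call $L$ \emph{split}, \emph{unramified} or \emph{ramified} according as it is $K\times K$, an unramified field extension of $K$, or a ramified one. Let $\cO_L$ be its maximal order and $L^1$ its group of elements of norm $1$. The group $L^1$ is compact if $L$ is a field, and is isomorphic to $K^\times$ otherwise. In both cases its torsion subgroup is finite and cyclic. We denote the order of this subgroup by $w$. Then $4\mid w$, and taking the trace of a generator shows that $z_w\in K$. Put
\[
\varepsilon=1\ \text{ if $L$ is a field},\qquad \varepsilon=2\ \text{ if $L$ is split}.
\]
A lift $g\in G$ of an involution of $\psl(2,K)$ satisfies $g^2=-I$. Hence $K[g]\cong L$, with the determinant corresponding to the norm.

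\begin{lem}\label{lem:centralizer}
Let $t$ be an involution in a discrete subgroup of $\psl(2,K)$, let $C$ be its centralizer in that subgroup, and let $g\in G$ lift $t$. Let $A\leq C$ consist of the elements whose lifts lie in $K[g]$.
\begin{enumerate}
\item $[C:A]\leq2$, and $t$ is the only involution in $A$.
\item Each $s\in C- A$ is an involution that inverts $A$. Its lifts anticommute with $g$, and its centralizer in $C$ is the four-group $\langle t,s\rangle$.
\item Finite subgroups of $A$ are cyclic of order dividing $w/2$. The group $A$ is finite if $L$ is a field, and $[A:A^2]\leq2\varepsilon$ in all cases.
\end{enumerate}
\end{lem}
\begin{proof}
A lift $h$ of an element of $C$ satisfies $hgh^{-1}=\pm g$, and the sign is $+$ exactly when $h\in K[g]$. The elements of order $4$ in $L^1$ are $\pm g$. This proves (1).

If the sign is $-$, then $h$ is conjugate to $-h$, so it has trace $0$ and $h^2=-I$. Conjugation by $h$ is the nontrivial automorphism of $K[g]$, which inverts $L^1$. In particular, the image of $h$ commutes with no element of $A$ other than $1$ and $t$. This proves (2).

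The preimage of $A$ is a discrete subgroup of $L^1$. It is finite and cyclic if $L$ is a field. Otherwise it is a discrete subgroup of $K^\times$, so its intersection with $\cO^\times$ is finite and cyclic, and it is generated by two elements. This proves (3).
\end{proof}

Finally, the quaternion algebra $(-1,-1)_K$ splits if and only if $[K:\Q_2]$ is even. Indeed, its invariant over $\Q_2$ is $1/2$, and extension of scalars multiplies invariants by the degree \cite[Chapter XIII, \S3]{LocalFields}.

\section{Fixed Subtrees of Four-Groups and Involutions}\label{sec:fixed}

A \emph{ball of diameter $d$} is the $d/2$-neighborhood of a vertex if $d$ is even, and the $(d-1)/2$-neighborhood of an edge if $d$ is odd. Its number of edges $b(d)$ increases with $d$ and satisfies
\begin{equation}\label{eq:ball}
b(1)=1,\qquad b(d+2)=q\,b(d)+q+1,\qquad b(2j)=(q+1)\frac{q^j-1}{q-1}.
\end{equation}
In particular, $b(2)=q+1$, $b(3)=2q+1$ and $b(4)=(q+1)^2$. For $q=2$ we have $b(5)=13$, $b(7)=29$ and $b(8)=45$.

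\begin{lem}[cf.\ {\cite[Propositions 4.3 and 4.4]{Du}}]\label{lem:four}
If $V<\psl(2,K)$ is a four-group, then $[K:\Q_2]$ is even and $T_V$ has diameter at most $e$. In particular, $V$ fixes at most $b(e)$ edges.
\end{lem}
\begin{proof}
Lifts of two generators of $V$ anticommute and have square $-I$, so $(-1,-1)_K\cong M_2(K)$. Their commutator is $-I$. If they fix a path of length $d$, the character in (T4) gives $-1\equiv1\pmod{\pi^d}$, so $d\leq e$.
\end{proof}

\begin{lem}[cf.\ {\cite[Theorem 4.2]{LW}}, {\cite[Theorem 3.1]{Du}}]\label{lem:involution}
Let $t\in\psl(2,K)$ be an involution.
\begin{enumerate}
\item If $L$ is split, then $e$ is even, $w\mid2e(q-1)$, and $T_t$ contains the $e$-neighborhood of the line joining the two fixed points of $t$ in $\mathbf{P}^1(K)$.
\item If $L$ is unramified, then $e$ is even, $w\mid2e(q+1)$, and $T_t$ contains a ball of diameter $\delta=2e$.
\item If $L$ is ramified, then $w$ is a power of $2$ dividing $4e$, and $T_t$ contains a ball whose diameter $\delta$ is the least odd integer $\geq2e-4e/w$. Moreover, $T_t$ has diameter less than $2e$.
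\end{enumerate}
\end{lem}
\begin{proof}
Let $g$ lift $t$, and identify $L$ with $K[g]$. The classes of $\cO_L$-stable lattices form a line, a vertex and an edge in the three cases; call this set the \emph{core}. If $g\in\cO+\pi^n\cO_L$ and $M$ is $\cO_L$-stable, then $g$ preserves every lattice between $M$ and $\pi^nM$. Hence $t$ fixes the $n$-neighborhood of the core. We also recall that $v(1-\xi_{2^k})=e/2^{k-1}$.

(1), (2) The discriminant of $\cO_L$ is a unit and that of $\cO[g]$ is $-4$. Thus $\cO[g]=\cO+2\cO_L$, and we may take $n=e$. The valuation $v$ is integer-valued on $K(\sqrt{-1})^\times$, so the $2$-part of $w$ divides $2e$. Since $4\mid w$, $e$ is even. The odd part of $w$ is $q-1$ in (1) and $q+1$ in (2).

(3) Roots of unity of odd order in $L$ lie in $K$, where the norm is the squaring map. So $w$ is a power of $2$. Let $\xi=c+c'g\in L^1$ have order $w$, where $c,c'\in K$ and $c^2+c'^2=1$. The norm $2-2c$ of $1-\xi$ has valuation $r=4e/w$, which is therefore an integer, and $r\leq e$. For $a=c'/(1-c)$, the norm of $g-a$ is
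\[
a^2+1=\frac4{2-2c},
\]
of valuation $2e-r$. Hence $a\in\cO$ and $g-a\in\pi^n\cO_L$ for $n=\lfloor e-r/2\rfloor$. The $n$-neighborhood of the core has diameter $2n+1=\delta$.

If $t$ fixed a path of length $2e$, then (T4) would give a unit $a$ with $a^2+1\equiv0\pmod4$. The element $(g-a)/2$ would be integral with discriminant $-1$, which is impossible in a ramified extension.
\end{proof}

With $\delta$ as in the lemma, we define a constant depending only on $K$:
\[
\rho=\frac{b(\delta)}{w}\ \text{ if $L$ is a field},\qquad \rho=\frac{q^e}{w}\ \text{ if $L$ is split}.
\]

\section{Edge Stabilizers and the Counting Inequality}\label{sec:edge}

\begin{lem}\label{lem:edge}
For an edge $y$, the group $\Lambda_y$ is cyclic, a dihedral $2$-group, or $A_4$. If it has $n_1$ involutions and $n_2$ ordered pairs of distinct commuting involutions, then $n_1-n_2/3$ is $1$ when $|\Lambda_y|$ is even and $0$ otherwise.
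\end{lem}
\begin{proof}
By (T2), $\Lambda_y$ has a normal Sylow $2$-subgroup. This excludes $S_4$, $A_5$ and the dihedral groups that are not $2$-groups. The number $n_2/3$ is twice the number of four-subgroups. A cyclic group of even order has one involution and no four-subgroup, a dihedral group of order $4k$ has $2k+1$ involutions and $k$ four-subgroups, and $A_4$ has three involutions and one four-subgroup.
\end{proof}

\begin{prop}\label{prop:key}
If $\Lambda$ has no involution, then $m(\Lambda)\geq1$. If $\Lambda$ has an involution, and $\beta\geq0$ is such that every four-group in $\Lambda$ fixes at most $\beta$ edges, then
\begin{equation}\label{eq:key}
m(\Lambda)\ \geq\ \varepsilon\Bigl(\rho-\frac{\beta}{6}\Bigr).
\end{equation}
\end{prop}

By Lemma \ref{lem:four} we may always take $\beta=b(e)$, which gives \eqref{eq:intro}.

\begin{proof}
If there is no involution, a vertex stabilizer is cyclic of odd order. By (T3), one of the $q+1\geq3$ edges at that vertex has trivial stabilizer, so $m(\Lambda)\geq1$.

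Otherwise, let $X_1$ be the set of pairs $(y,t)$ where $y$ is an edge and $t\in\Lambda_y$ is an involution. Let $X_2$ be the set of triples $(y,t,s)$ where $t,s\in\Lambda_y$ are distinct commuting involutions. Both sets have finitely many $\Lambda$-orbits. Apply \eqref{eq:fiber} to the projections to $y$. Lemma \ref{lem:edge} gives
\[
m(\Lambda)\geq[\Lambda\backslash X_1]-\tfrac13[\Lambda\backslash X_2].
\]
Now apply \eqref{eq:fiber} to the projections to $t$, and for $X_2$ apply it once more to the projection to $s$. With $C$ and $A$ attached to $t$ as in Lemma \ref{lem:centralizer}, we obtain
\begin{equation}\label{eq:sum}
m(\Lambda)\geq\sum_t\Bigl([C\backslash\cE(T_t)]-\frac13\sum_s\frac{|\cE(T_{\langle t,s\rangle})|}{4}\Bigr).
\end{equation}
Here $t$ runs over the conjugacy classes of involutions in $\Lambda$, and $s$ over the $C$-conjugacy classes in $C-A$. Since $asa^{-1}=a^2s$ for $a\in A$, there are at most $[A:A^2]\leq2\varepsilon$ classes $s$. The subtracted term is therefore at most $\varepsilon\beta/6$.

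We claim that $[C\backslash\cE(T_t)]\geq\varepsilon\rho$. If $L$ is a field, this holds because $|C|\leq w$ and $T_t$ has at least $b(\delta)$ edges.

If $L$ is split, let $\ell$ be the line in Lemma \ref{lem:involution}(1). The group $C$ preserves $\ell$ and commutes with the projection onto it. Take adjacent vertices $x_0,x_1$ of $\ell$. They have different colors, so they lie in different $C$-orbits. Each has a stabilizer of order at most $w$ in $C$, and each is the projection of at least $(q-1)(1+q+\dots+q^{e-1})=q^e-1$ edges of $T_t$ outside $\ell$. The elements of $C-A$ reverse $\ell$, so the stabilizer in $C$ of the edge $[x_0,x_1]$ lies in $A$ and has order at most $w/2$. Thus
\[
[C\backslash\cE(T_t)]\geq\frac{2(q^e-1)}{w}+\frac2w=2\rho,
\]
proving the claim.

Every term of the nonempty sum \eqref{eq:sum} is now at least $\varepsilon(\rho-\beta/6)$. This proves \eqref{eq:key} when that number is positive, and \eqref{eq:key} is trivial otherwise.
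\end{proof}

\section{Construction of Lattices}\label{sec:construction}

This section shows that each value in Theorem \ref{thm:main} is a covolume.

\subsection{Amalgams}
We use a standard consequence of Bass--Serre theory \cite[Chapter I, \S4]{Trees}.

\begin{lem}\label{lem:glue}
Let $P=(x_0,\dots,x_k)$ be a path in $T$, and let $S_j<\psl(2,K)$ be a finite group fixing $x_j$. Suppose that the edges of $P$ at $x_j$ form a set of representatives for the $S_j$-orbits of edges at $x_j$, and that $S_{j-1}$ and $S_j$ have the same stabilizer $R_j$ of $[x_{j-1},x_j]$. Then the $S_j$ generate a cocompact lattice $\Lambda$ with $m(\Lambda)=\sum_j1/|R_j|$.
\end{lem}
\begin{proof}
Let $T'$ be the tree of the amalgam $\Lambda'=S_0*_{R_1}\cdots*_{R_k}S_k$. The inclusion of $P$ extends to a $\Lambda'$-equivariant map $T'\to T$. By hypothesis it is bijective on the edges at each vertex, so it is an isomorphism. The kernel of $\Lambda'\to\psl(2,K)$ then lies in $S_0$ and is trivial. Hence $\Lambda\cong\Lambda'$ acts on $T$ with quotient $P$ and with the given finite stabilizers.
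\end{proof}

\begin{lem}\label{lem:dihedral}
Every vertex $x$ is fixed by a cyclic subgroup of $\psl(2,K)$ that is simply transitive on the edges at $x$. An involution that fixes $x$ and moves an edge at $x$ lies in a subgroup $D_{2(q+1)}$ that fixes $x$ and is transitive on these edges.
\end{lem}
\begin{proof}
Let $E/K$ be the unramified quadratic extension, and identify a lattice representing $x$ with $\cO_E$. Multiplication by $\xi=\xi_{q+1}$ has determinant $1$. It generates a group that is simply transitive on $\mathbf{P}^1(\F_q)=\F_{q^2}^\times/\F_q^\times$, because $q+1$ and $q-1$ are coprime.

Choose $u\in\cO_E$ of norm $-1$ and put $\sigma(z)=u\bar z$. Then $\det\sigma=1$, $\sigma^2=-I$ and $\sigma\xi\sigma^{-1}=\xi^{-1}$. So $\langle\xi,\sigma\rangle$ has image $D_{2(q+1)}$, and $\sigma$ is not scalar modulo $\pi$. A lift $g$ of the given involution is not scalar modulo $\pi$ either. The lattice therefore has bases $(z,\sigma z)$ and $(z',gz')$, and the change of basis conjugates $\sigma$ to $g$.
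\end{proof}

\begin{exm}[{\cite[Example 6.1]{LW}}]\label{exm:generic}
For any $K$, place the cyclic groups of Lemma \ref{lem:dihedral} at the two ends of an edge. Lemma \ref{lem:glue} gives $\Lambda=C_{q+1}*C_{q+1}$ with $m(\Lambda)=1$, so the covolume is $1/(2(q+1))$.
\end{exm}

\begin{exm}[cf.\ {\cite[Example 5.3]{Du}}]\label{exm:unramified}
Let $e=1$, that is, $K=\Q_2(\xi_{q-1})$. By Lemma \ref{lem:involution}, $L$ is ramified and the fixed subtree of an involution $t$ is a single edge. Place a dihedral group containing $t$ at each end, using Lemma \ref{lem:dihedral}. We get $\Lambda=D_{2(q+1)}*_{C_2}D_{2(q+1)}$ with $m(\Lambda)=1/2$, so the covolume is $1/(4(q+1))$.
\end{exm}

\begin{exm}[cf.\ {\cite[Example 5.8]{Du}}]\label{exm:quadratic}
Let $K=\Q_2(\sqrt6)$, $\Q_2(\sqrt{10})$ or $\Q_2(\sqrt{14})$. Then $q=e=2$, and $L$ is ramified because neither $-1$ nor $3$ is a square in $K$. Since $(-1,-1)_K$ splits, the Hurwitz units give a subgroup $A_4<\psl(2,K)$, which fixes a vertex $x_0$. The kernel of $A_4\to\slg(2,\F_2)\cong S_3$ is a nontrivial normal $2$-subgroup, so it is the four-subgroup $V$. Thus $A_4$ is transitive on the three edges at $x_0$, with stabilizer $V$.

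By Lemma \ref{lem:four}, $T_V$ consists of these three edges. At a neighbor $x_1$ of $x_0$, the group $V$ therefore exchanges the other two edges. Let $[x_1,x_2]$ be one of them, with stabilizer $\langle t\rangle<V$. The involution $t$ moves an edge at $x_2$, since otherwise it would fix a path of length $4=2e$. Lemmas \ref{lem:dihedral} and \ref{lem:glue} now give a lattice with graph of groups
\begin{center}
\begin{tikzpicture}[scale=2.5,every node/.style={font=\footnotesize}]
\draw[thick] (0,0) --node[above]{$V$} (1,0) --node[above]{$C_2$} (2,0);
\fill (0,0) circle(0.025) node[below]{$A_4$};
\fill (1,0) circle(0.025) node[below]{$V$};
\fill (2,0) circle(0.025) node[below]{$D_6$};
\end{tikzpicture}
\end{center}
Here $m(\Lambda)=3/4$, so the covolume is $1/8$.
\end{exm}

\subsection{Arithmetic Lattices}
The remaining eight fields are covered by the following form of Eichler's mass formula, which is a special case of \cite[Theorem 3.7]{Prasad}; see also \cite[\S3.7]{SerreCoh}.

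\begin{thm}\label{thm:mass}
Let $F$ be a totally real number field of even degree $n$, and let $\mathfrak{p}$ be a finite prime of $F$. Let $B$ be the quaternion algebra over $F$ ramified exactly at the real places, and let $\mathcal{M}$ be a maximal order. The elements of $B$ of reduced norm $1$ that lie in $\mathcal{M}_{\mathfrak{l}}$ for all finite primes $\mathfrak{l}\neq\mathfrak{p}$ form a cocompact lattice in $\slg(2,F_{\mathfrak{p}})$. When $\slg(2,\cO_{F_{\mathfrak{p}}})$ has volume $1$, its covolume is $2^{-n}\zeta_F(-1)$.
\end{thm}

\begin{exm}\label{exm:arithmetic}
If $F$ is abelian over $\Q$, then by \cite[Theorems 4.2 and 4.3]{Washington},
\[
2^{-n}\zeta_F(-1)=\frac1{24}\prod_{\psi\neq1}\frac{B_{2,\psi}}4,\qquad B_{2,\psi}=\frac1N\sum_{a=1}^N\psi(a)a^2,
\]
where $\psi$ runs over the nontrivial Dirichlet characters of $F$ and $N$ is the conductor of $\psi$. For the even quadratic characters of conductors $5,8,12,24,40$, the number $B_{2,\psi}/4$ equals $\frac15,\frac12,1,3,7$. For the even quartic characters of conductors $16$ and $20$ it equals $(3\pm\sqrt{-1})/2$ and $2\pm\sqrt{-1}$.

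We also use the totally real quartic field $F_{725}$ defined by $x^4-x^3-3x^2+x+1$. This polynomial is irreducible modulo $2$, and $\zeta_{F_{725}}(-1)=2/15$ \cite[Table 2]{Dzambic}. Taking $\mathfrak{p}$ above $2$ in Theorem \ref{thm:mass} gives the following lattices.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
$F$ & Conductors & $K=F_{\mathfrak{p}}$ & Covolume\\
\hline
$\Q(\sqrt5)$ & $5$ & $\Q_2(\xi_3)$ & $1/120$\\
$F_{725}$ & -- & $\Q_2(\xi_{15})$ & $1/120$\\
$\Q(\sqrt2)$ & $8$ & $\Q_2(z_8)$ & $1/48$\\
$\Q(\sqrt2,\sqrt5)$ & $5,8,40$ & $\Q_2(\xi_3,z_8)$ & $7/240$\\
$\Q(\sqrt3)$ & $12$ & $\Q_2(z_{12})$ & $1/24$\\
$\Q(z_{20})$ & $5,20,20$ & $\Q_2(\xi_3,z_{20})$ & $1/24$\\
$\Q(z_{16})$ & $8,16,16$ & $\Q_2(z_{16})$ & $5/96$\\
$\Q(\sqrt2,\sqrt3)$ & $8,12,24$ & $\Q_2(z_8,z_{12})$ & $1/16$\\
\hline
\end{tabular}
\end{center}
For the fields $F=\Q(z_N)$ with $4\mid N$, these groups and their Euler characteristics are studied in \cite{IJKLZ}, following Serre, in connection with Clifford-cyclotomic groups.
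\end{exm}

\section{Proof of the Minimal Covolume Theorem}\label{sec:proof}

We first improve the estimate $\beta=b(e)$ for three pairs $(e,q)$.

\begin{lem}[cf.\ {\cite[proof of Proposition 6.1]{Du}}]\label{lem:three}
We have $m(\Lambda)\geq1$ if $(e,q)=(3,2)$ or $(3,4)$, and also if $(e,q)=(2,8)$ and either $L$ is unramified, or $L$ is ramified with $w=8$.
\end{lem}
\begin{proof}
Suppose that $m(\Lambda)<1$, so that \eqref{eq:key} applies. If $e=3$, then $L$ is ramified, $w=4$ and $\rho=(2q+1)/4$. For $q=2$ there are no four-groups, by Lemma \ref{lem:four}, and $\beta=0$ gives $m(\Lambda)\geq5/4$, a contradiction.

So let $q\geq4$, and let $V<\Lambda$ be any four-group. By \eqref{eq:vertex}, the stabilizer of a vertex of $T_V$ is strictly larger than $V$. By the list of finite subgroups, this stabilizer contains
\begin{itemize}
\item[(a)] an element of order $3$ normalizing $V$, or
\item[(b)] an element of order greater than $2$ commuting with an involution $t\in V$.
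\end{itemize}
Since $V$ is its own centralizer, $N_\Lambda(V)/V$ embeds in $S_3$. Hence all elements of type (a) fix the same vertices of $T_V$. An element of type (b) lies in the group $A$ attached to $t$, which is cyclic of order dividing $w/2$.

If $(e,q)=(3,4)$, then $w=4$ and type (b) does not occur. So $T_V$ is fixed by an element of order $3$ and is a path, by (T3). We may take $\beta=3$, and $m(\Lambda)\geq\frac94-\frac12>1$.

If $(e,q)=(2,8)$, an element of order $3$ fixes only one vertex, by (T3). Type (a) thus accounts for at most one vertex of $T_V$. We claim that, for each $t$, type (b) accounts for at most two. If $L$ is unramified, then $w=36$, and every element of type (b) has a power generating the unique subgroup of order $3$ in $A$. If $w=8$, the elements of type (b) generate $A$ and lift to elements $h$ with $\det(I-h)=2\pm\sqrt2$, a uniformizer. Such an $h$ fixes no path of length $2$. Otherwise, (T4) would give $\chi(h)\equiv1\pmod\pi$, as $h$ has order $8$, and then
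\[
\det(I-h)\equiv(1-\chi(h))(1-\chi(h)^{-1})\equiv0\pmod{\pi^2}.
\]
This proves the claim. Therefore $T_V$ has at most $1+3\cdot2=7$ vertices, and we may take $\beta=6$. As $\rho$ is $81/36$ or $17/8$, we again get $m(\Lambda)\geq\rho-1>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The stated values are attained in Examples \ref{exm:generic}--\ref{exm:quadratic} and \ref{exm:arithmetic}, and none exceeds $1/(2(q+1))$. By \eqref{eq:covol}, it remains to prove the lower bound for lattices with $m(\Lambda)<1$. Such a lattice contains an involution $t$, and \eqref{eq:key} applies.

\medskip\noindent\textbf{Case (1): $e=1$.}
Here $L$ is ramified and $w=4$, so centralizers of involutions in $\Lambda$ have order at most $4$. If $\Lambda$ has no four-group, the centralizer of $t$ is $\langle t\rangle$. The edge fixed by $t$ has cyclic stabilizer by Lemma \ref{lem:edge}, and this stabilizer is therefore $\langle t\rangle$. Thus $m(\Lambda)\geq1/2$ and $\mu(\Gamma\backslash G)\geq1/(4(q+1))$.

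If $\Lambda$ has a four-group, then $q$ is a power of $4$ by Lemma \ref{lem:four}. A vertex stabilizer containing the four-group cannot be a larger dihedral group, since that group would centralize an involution. Its order is therefore at most $60$, and \eqref{eq:vertex} gives $\mu(\Gamma\backslash G)\geq1/120$. The only powers of $4$ with $1/120<1/(4(q+1))$ are $q=4$ and $16$, so the theorem holds when $e=1$.

\medskip\noindent\textbf{Case (2): $e\geq5$, or $e=4$ and $q\geq4$.}
Here $b(e)\geq13$. We show that $\rho\geq b(e)/4$. Then \eqref{eq:key} gives $m(\Lambda)\geq b(e)/12>1$, so this case does not occur.

If $L$ is split or unramified, write $e=2j$. Lemma \ref{lem:involution} and \eqref{eq:ball} give
\[
\rho\geq\frac{q^e-1}{2e(q-1)}=\frac{q^j+1}{j(q+1)}\cdot\frac{b(e)}4,
\]
and $q^j+1\geq j(q+1)$ when $j\geq3$, or when $j=2$ and $q\geq4$.

If $L$ is ramified, write $w=4j$ and $e=rj$, where $j$ is a power of $2$. Then $\delta\geq e+r(j-1)$, so \eqref{eq:ball} gives
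\[
\rho\geq\frac{q^{\lfloor r(j-1)/2\rfloor}}{j}\cdot\frac{b(e)}4.
\]
For $r\geq2$, the first factor is at least $2^{j-1}/j\geq1$. For $r=1$, it is $q^{e/2-1}/e$, which is at least $1$ when $e\geq8$, or when $e=4$ and $q\geq4$.

\medskip\noindent\textbf{Case (3): $e=2$, $e=3$, or $(e,q)=(4,2)$.}
We list the values of $w$ allowed by Lemma \ref{lem:involution} and evaluate \eqref{eq:key} with $\beta=b(e)$. In the rows with $e=4$ we have $q=2$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$e$ & $L$ & $w$ & $w\rho$ & $\varepsilon(\rho-b(e)/6)$ & Less than $1$ for\\
\hline
$2$ & split & $4(q-1)$ & $q^2$ & $\frac{q+1}6+\frac1{2(q-1)}$ & --\\
$2$ & unramified & $4(q+1)$ & $(q+1)^2$ & $(q+1)/12$ & $q=2,4,8$\\
$2$ & ramified & $8$ & $2q+1$ & $(2q-1)/24$ & $q=2,4,8$\\
$2$ & ramified & $4$ & $2q+1$ & $(4q+1)/12$ & $q=2$\\
\hline
$3$ & ramified & $4$ & $2q+1$ & $(2q+1)/12$ & $q=2,4$\\
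\hline
$4$ & split & $4,\ 8$ & $16$ & $5,\ 1$ & --\\
$4$ & unramified & $12,\ 24$ & $45$ & $\frac94,\ \frac38$ & $w=24$\\
$4$ & ramified & $4,\ 8,\ 16$ & $13,\ 29,\ 29$ & $\frac74,\ \frac{17}8,\ \frac5{16}$ & $w=16$\\
\hline
\end{tabular}
\end{center}
Lemma \ref{lem:three} excludes the entries with $e=3$ or $q=8$ in the last column, and seven entries remain.

One of them is $(e,q,w)=(2,2,4)$ with $L$ ramified. Then $K$ is a ramified quadratic extension of $\Q_2$. It is not $\Q_2(\sqrt{-1})$ or $\Q_2(\sqrt3)$, where $L$ is split or unramified, and it is not $\Q_2(\sqrt2)$, where $w=8$. So $K=\Q_2(\sqrt6)$, $\Q_2(\sqrt{10})$ or $\Q_2(\sqrt{14})$, and $m(\Lambda)\geq3/4$ gives $\mu(\Gamma\backslash G)\geq1/8$.

In the other six, the subfield $\Q_2(\xi_{q-1},z_w)$ of $K$ has degree $e\log_2q$ over $\Q_2$, and so equals $K$. By \eqref{eq:covol} we obtain the following.
\begin{center}
\renewcommand{\arraystretch}{1.2}
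\begin{tabular}{|c|c|c|c|}
\hline
$(e,q,w)$ & $K$ & $m(\Lambda)\geq$ & $\mu(\Gamma\backslash G)\geq$\\
\hline
$(2,2,8)$ & $\Q_2(z_8)$ & $1/8$ & $1/48$\\
$(2,4,8)$ & $\Q_2(\xi_3,z_8)$ & $7/24$ & $7/240$\\
$(2,2,12)$ & $\Q_2(z_{12})$ & $1/4$ & $1/24$\\
$(2,4,20)$ & $\Q_2(\xi_3,z_{20})$ & $5/12$ & $1/24$\\
$(4,2,16)$ & $\Q_2(z_{16})$ & $5/16$ & $5/96$\\
$(4,2,24)$ & $\Q_2(z_{24})=\Q_2(z_8,z_{12})$ & $3/8$ & $1/16$\\
\hline
\end{tabular}
\end{center}
These are the values stated in the theorem.
\end{proof}

\begin{rmk}
In the split rows of the first table in Case (3), the bound equals $1$ exactly when $K=\Q_2(\xi_4)$, $\Q_2(\xi_{12})$ or $\Q_2(\xi_8)$. These are the three fields for which Du finds a second minimizing graph of groups besides that of Example \ref{exm:generic}.
\end{rmk}

\end{document}
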